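\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\AC}{\mathsf{uAC}^0}
\newcommand{\CL}{\mathsf{C}_=\mathsf{L}}
\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\PowWP}{PowWP}
\DeclareMathOperator{\UPowWP}{UPowWP}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\al}{alph}
\DeclareMathOperator{\sgn}{sgn}

\title{The Power Word Problem in Graph Products:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the power word problem for a group, one is given words $p_i$ and binary integers $x_i$ and has to decide whether $p_1^{x_1}\cdots p_n^{x_n}$ is trivial. Lohrey, Stober and Wei\ss{} proved that, for a fixed graph product of groups without elements of order two, this problem $\mathsf{AC}^0$-Turing-reduces to the power word problems of the base groups and the word problem of the free group $F_2$. They also proved a version in which the graph product is part of the input.

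We give one short proof of both statements. Its core is a non-crossing partition, read off from a closed walk in a tree. For a fixed graph product, a variation of the argument also removes the hypothesis on elements of order two, as those authors conjectured.
\end{abstract}

\section{Introduction}

Dehn's word problem $\WP(G)$ asks whether a word over the generators of a group $G$ represents the identity. It can become much harder when the input is compressed. A mild form of compression was introduced by Lohrey and Wei\ss{} \cite{LW}. A \emph{power word} is an expression $p_1^{x_1}\cdots p_n^{x_n}$ with words $p_i$ and integers $x_i$ written in binary, and the \emph{power word problem} $\PowWP(G)$ is the word problem for such expressions.

Lohrey, Stober and Wei\ss{} \cite{LSW} showed how the complexity of this problem passes from finitely generated groups to their graph products. We reprove their two transfer theorems, in which no base group has an element of order two.
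\begin{itemize}
\item For a fixed graph product, the power word problem is in uniform $\mathsf{AC}^0$ with oracles for $\WP(F_2)$ and for the power word problems of the base groups (Theorem~\ref{thm:fixed}).
\item If the graph and the base groups, taken from a class $\cC$, belong to the input, then the problem is in $\AC[\CL^{\UPowWP(\cC)}]$. Here $\UPowWP(\cC)$ is the uniform power word problem for $\cC$ (Theorem~\ref{thm:uniform}).
\end{itemize}
Section~\ref{sec:two}, which these proofs do not use, removes the hypothesis from the first statement.

The task is to make the exponents small without changing the answer. Write $w(x)=p_1^{x_1}\cdots p_n^{x_n}$, and let $c_i$ be the conjugate of $p_i$ by the part of $w(x)$ to its left. Then
\[
 w(x+d)=c_1^{d_1}\cdots c_n^{d_n}\,w(x).
\]
If $w(x)=1$, then $w(x)$ traces a closed walk in a Bass--Serre tree. Group together the powers that cancel along long segments of this walk. The resulting blocks do not cross, $c_i$ is constant on each block, and each block has a small exponent sum. So any change $d$ that preserves the small sums of consecutive exponents makes $c_1^{d_1}\cdots c_n^{d_n}$ collapse. We impose this condition symmetrically on the old and the new exponents, so non-trivial instances need no separate treatment.

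\paragraph{Related work.}
The overall plan is that of \cite{LW,LSW}: normalize the $p_i$, shrink the gaps between partial sums of exponents, and finish with powers of single letters. We also follow \cite{LSW} in passing to cyclically reduced, connected, primitive words and in applying the theorem of Fine and Wilf to their projections, a method that goes back to Duboc \cite{Du}.

Three large parts of \cite{LSW} are no longer needed. First, the shortening is justified there by a rewriting system with seven kinds of rules, bounds on each rule and on the length of derivations, and a simulation of derivations on the shortened word. Proposition~\ref{prop:main} replaces all of this. Second, we need no cyclic normal forms or Lyndon traces, because we never choose representatives of conjugacy classes. Third, powers of single letters are handled in \cite{LSW} by reworking two algorithms of Kausch \cite{Ka}. We reduce them to an ordinary word problem by one substitution. This substitution is an algorithmic form of Kim's embedding of graph product kernels into right-angled Artin groups \cite{Kim}.

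The splitting behind our tree was used for the word problem by Diekert and Kausch \cite{DK}. Efficient computation of reduced and cyclically reduced words is known from \cite{DK,Ka}, and we include short proofs. Non-crossing decompositions also occur in the work of Bier and Bogopolski \cite{BB} on exponential equations in acylindrically hyperbolic groups. No result of \cite{LW,LSW} is assumed.

\section{Preliminaries}

Throughout, $(V,I)$ is a finite simple graph with $V$ linearly ordered, and $G_v$ for $v\in V$ are finitely generated \emph{base groups}. Vertices $u,v$ are \emph{independent} if $(u,v)\in I$ and \emph{dependent} otherwise. In particular, each vertex depends on itself.

\subsection{Words and traces}

A \emph{letter of type $v$}, or $v$-letter, is a non-trivial element of $G_v$. Letters are independent if their types are. Words are sequences of letters. We write $|w|_v$ for the number of $v$-letters in $w$ and $\al(w)$ for the set of types in $w$. The word $\pi_U(w)$ consists of the letters of $w$ with type in $U$. Factors are contiguous, while subwords need not be. The word $\beta\alpha$ is a \emph{rotation} of $\alpha\beta$.

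We write $w\equiv w'$ if $w'$ arises from $w$ by repeatedly swapping adjacent independent letters. The equivalence classes are called traces. A word is \emph{primitive} if it is not equivalent to any $r^e$ with $e\ge2$.

\begin{fact}[{\cite[Proposition 1.2]{Du}}]\label{f:proj}
We have $w\equiv w'$ if and only if $\pi_{\{u,v\}}(w)=\pi_{\{u,v\}}(w')$ for all dependent $u,v\in\al(ww')$.
\end{fact}

\begin{fact}[Fine and Wilf \cite{FW}]\label{f:fw}
If a power of $p$ and a power of $q$ have a common prefix of length $|p|+|q|$, then $p$ and $q$ are powers of one word.
\end{fact}

The \emph{dependence order} $\preceq$ on the positions of $w$ is generated by the pairs $s<t$ that carry dependent letters. It is preserved by swaps, and every downward closed set of positions can be swapped to the front. Consequently, if $z$ is the subword on an interval $\{s'\mid s\preceq s'\preceq t\}$, then $w\equiv\alpha z\beta$ for some $\alpha,\beta$. In $z$, the only minimal position is $s$ and the only maximal one is $t$.

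The \emph{components} of $w$ are the words $\pi_S(w)$, where $S$ is a connected component of $\al(w)$ under dependence. They commute, and their product is equivalent to $w$.

\subsection{Graph products}

The \emph{graph product} $G$ is the free product of the $G_v$ modulo commutation of independent letters. Equality in $G$ is written $=_G$. Replacing every base group by $\Z$ gives the \emph{right-angled Artin group} $R$ of $(V,I)$, with generators $t_v$.

A \emph{reduction step} replaces a factor $azb$ by $z[ab]$. Here $a,b$ have the same type, all letters of $z$ are independent of that type, and $[ab]$ is the product in the base group, omitted if trivial. A word is \emph{reduced} if no step applies.

\begin{fact}[Green \cite{Gr}]\label{f:green}
Two reduced words are equal in $G$ if and only if they are equivalent.
\end{fact}

Thus the reduced words are the shortest representatives. The map $\pi_U$ induces a retraction onto the subgroup $G_U$ generated by the $G_u$ with $u\in U$. So $w\in G_U$ if and only if $w=_G\pi_U(w)$. For reduced $w$ this means $\al(w)\subseteq U$.

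A word is \emph{cyclically reduced} if all its rotations are reduced. Equivalently, it is reduced and not equivalent to any $azb$ with letters $a,b$ of the same type. This property is invariant under rotation and under $\equiv$.

Call a word \emph{axial} if it is cyclically reduced, has one component, and contains at least two types. Each component of a cyclically reduced word is a letter or is axial. All powers of an axial word $p$ are reduced, since two successive $v$-letters of $p^k$ either lie in one rotation of $p$ or enclose all other types of $p$.

\subsection{Complexity}

We write $\AC(\dots)$ for $\mathsf{DLOGTIME}$-uniform circuits of constant depth and polynomial size with the listed oracle gates. Square brackets allow any oracle from a class. With majority gates such circuits can count, sort, multiply, and add many binary numbers; see \cite{Vo}. Majority is in $\AC(\WP(\Z))\subseteq\AC(\WP(F_2))$. The class $\CL$ consists of the languages defined by a nondeterministic logspace machine having equally many accepting and rejecting paths. It contains $\mathsf{NL}$. The next fact concerns only uncompressed words.

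\begin{fact}[{Kausch \cite[Theorems 5.6.5 and 5.6.14]{Ka}, with base groups $\Z$}]\label{f:kausch}
For a fixed graph, $\WP(R)\in\AC(\WP(F_2))$. With the graph as part of the input, the word problem of $R$ is in $\CL$.
\end{fact}

Let $\cC$ be a class of groups with finite descriptions that include generating sets. In $\UPowWP(\cC)$ the group is part of the input. We write $\GP(\cC)$ for the class of graph products of groups from $\cC$. A $v$-letter is always stored as a word over the generators of $G_v$.

To treat the fixed and the uniform setting together, call a task \emph{easy} if it is in $\AC$ with majority gates and oracles for
\begin{itemize}
\item[(a)] the power word problems of the base groups,
\item[(b)] the word problem of $R$,
\item[(c)] deciding $s\preceq t$ in a given word.
\end{itemize}
A composition of boundedly many easy tasks is easy. Oracle (c) is a reachability problem, so it is in $\mathsf{NL}$. For a fixed graph it is in $\AC$, because a shortest chain from $s$ to $t$ has at most $|V|$ steps. Applied to $w^{|w|}$, it also finds the components of $w$.

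\section{Power word problems in graph products}

\subsection{The simple power word problem}\label{sec:simple}

\begin{lemma}\label{lem:simple}
It is easy to decide whether $a_1^{x_1}\cdots a_n^{x_n}=_G1$ for letters $a_i$ and binary integers $x_i$. In particular, the word problem of $G$ and membership of a word in $G_U$ are easy.
\end{lemma}

\begin{proof}
Take any injective maps $\iota_v\colon G_v\to\Z$. For a word $w$, obtain $\varphi(w)$ by replacing each $v$-letter $a$ with the letter
\[
 t_v^{\,\iota_v(ga)-\iota_v(g)}
\]
of $R$, where $g$ is the product of the earlier $v$-letters. The map $\varphi$ preserves the sequence of types, and it carries swaps to swaps and reduction steps to reduction steps. By Fact~\ref{f:green} it induces a map $G\to R$, and $w=_G1$ if and only if $\varphi(w)=_R1$.

For the given input only the values of $\iota_v$ at $g_{v,i}=\pi_{\{v\}}(a_1^{x_1}\cdots a_i^{x_i})$, $0\le i\le n$, matter. Choose $\iota_v(g_{v,i})=\min\{j\mid g_{v,j}=g_{v,i}\text{ in }G_v\}$, using oracle (a). The image then has length at most $n^2$ over the generators $t_v^{\pm1}$, and we pass it to oracle (b).
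\end{proof}

\subsection{Combinatorics on traces}

We show that powers with a long overlap come from the same group element, first for traces and then in a tree. In this subsection $p$ and $q$ are primitive axial words of length at most $L$, and $k,l\ge1$.

\begin{lemma}\label{lem:overlap}
Let $p^k\equiv\alpha z\beta$ and $q^l\equiv\gamma z\delta$, where $|z|_v\ge3L^2$ for some $v$. Then $\al(p)=\al(z)$, $|p|_u=|q|_u$ for all $u$, and $\alpha^{-1}p\alpha=_G\gamma^{-1}q\gamma$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_{\{u,u'\}}$ for dependent $u,u'\in\al(p)$. Then $\pi(z)$ is a factor of $\pi(p)^k$. If $|z|_u\ge m|p|_u$, this factor is longer than $\pi(p)^{m-1}$, so $|z|_{u'}\ge(m-1)|p|_{u'}$. Starting from $v$ with $m=3L$, we reach every $u\in\al(p)$ in fewer than $L$ steps and get $|z|_u\ge2L$. The same holds for $q$. In particular, $\al(p)=\al(z)=\al(q)$.

Let $p'$ be the subword of $z$ formed by the first $|p|_u$ letters of each type $u$, and define $q'$ likewise. The prefix of $\pi(z)$ of length $|\pi(p)|$ is a rotation of $\pi(p)$. By its letter counts it equals $\pi(p')$. Hence $\pi(p\alpha)=\pi(\alpha p')$, and $\pi(z)$ is a prefix of a power of $\pi(p')$. Fact~\ref{f:proj} gives $p\alpha\equiv\alpha p'$, and similarly $q\gamma\equiv\gamma q'$. It remains to show that $|p|_u=|q|_u$ for all $u$, since then $p'=q'$.

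By Fact~\ref{f:fw}, $\pi(p')$ and $\pi(q')$ are powers of one word. So the ratio $|p|_u/|q|_u$ agrees on dependent types, and by connectivity it is a constant $e/f$, written in lowest terms. Then every $\pi(p')$ is an $e$-th power, and so is its rotation $\pi(p)$. By Fact~\ref{f:proj}, $p\equiv r^e$, where $r$ consists of the first $|p|_u/e$ letters of each type $u$ in $p$. Thus $e=1$, and by symmetry $f=1$.
\end{proof}

Fix $v\in V$. Let $P=G_{V\setminus\{v\}}$, let $A$ be generated by the letters independent of $v$, and let $Q_v=A\times G_v$. The presentation of $G$ shows that $G=P*_AQ_v$. Therefore the graph $T_v$ with vertex set $G/P\sqcup G/Q_v$ and an edge $gA$ between $gP$ and $gQ_v$ is a tree \cite[I.4.1]{Se}.

A word $w$ read from $g\in G$ defines a \emph{walk} in $T_v$ from $gP$ to $gwP$. A $v$-letter $a$, read when the current element is $h$, traverses the two edges $hA$ and $haA$. Other letters traverse no edge. Equivalent words have the same walk. The walk of a reduced word does not backtrack, because neither a $v$-letter nor the factor between two successive $v$-letters lies in $A$. So it is a geodesic.

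\begin{lemma}\label{lem:tree}
Suppose that the walks of $p^k$ from $g$ and of $q^l$ from $h$ share at least $8L^2$ directed edges. Then $gpg^{-1}=_Ghqh^{-1}$, and $|p|_u=|q|_u$ for all $u$.
\end{lemma}

\begin{proof}
The shared edges form a segment. Drop at most one edge at each end, so that it joins two cosets of $P$. It is then traced by at least $3L^2$ consecutive $v$-letters of $p^k$. Let $z$ be the subword on the $\preceq$-interval from the first of them to the last, and write $p^k\equiv\alpha z\beta$. The segment is also traced by a factor $z'$ of $q^l=\gamma_1z'\delta_1$. Comparing endpoints gives words $f,f'$ without $v$-letters such that
\[
 g\alpha=_Gh\gamma_1f \qquad\text{and}\qquad z'=_Gfzf'.
\]

Now reduce $fzf'$. No step merges a letter of $z$: the word $z$ is reduced, its unique minimal and maximal letters have type $v$, and there is no $v$-letter outside it. A letter that is moved across $z$ is independent of all of $\al(z)$. By Fact~\ref{f:green} we end with $z'\equiv\gamma_2z\delta_2$ and $f=_G\gamma_2\eta$, where $\eta$ centralizes $G_{\al(z)}$.

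Put $\gamma=\gamma_1\gamma_2$, so that $g\alpha=_Gh\gamma\eta$. Lemma~\ref{lem:overlap} gives the letter counts and shows that $\alpha^{-1}p\alpha$ and $\gamma^{-1}q\gamma$ are the same element $r\in G_{\al(z)}$. Hence $gpg^{-1}=_Gh\gamma\eta r\eta^{-1}\gamma^{-1}h^{-1}=_Ghqh^{-1}$.
\end{proof}

\subsection{Main proofs}

\subsubsection{Preprocessing}

A power word $p_1^{x_1}\cdots p_n^{x_n}$ is \emph{normalized} if
\begin{itemize}
\item[(N1)] each $p_i$ is a letter or a primitive axial word, and
\item[(N2)] no axial $p_i$ is conjugate in $G$ to the inverse of an axial $p_j$ (including $j=i$).
\end{itemize}
Neither condition involves the exponents. The next three lemmas achieve this form.

\begin{lemma}\label{lem:reduce}
It is easy to compute a reduced word $\widehat w=_Gw$ from a word $w$.
\end{lemma}

\begin{proof}
The \emph{wall} of a $v$-letter preceded by the prefix $\alpha$ is the pair $(v,\alpha Q_v)$. Equality of walls is easy by Lemma~\ref{lem:simple}. For each wall, multiply its letters in order, put the product at the last of their positions, and erase the others. Omit trivial products, and call the result $\widehat w$.

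We show by induction that $\widehat w=_Gw$ and that each surviving position has the same wall in $\widehat w$ as in $w$. These walls are distinct, so $\widehat w$ is then reduced. Append a $v$-letter $a$. If its wall does not occur in $\widehat w$, then $\widehat{wa}=\widehat wa$. Otherwise $\widehat w=\alpha bz$, where $b$ has the same wall as $a$. Then $bz$ is a reduced word in $Q_v$, so all letters of $z$ are independent of $v$. Thus $\widehat{wa}=\alpha z[ba]=_Gwa$. Moving $b$ past $z$ changes no wall, since $b\in Q_u$ for all $u\in\al(z)\cup\{v\}$.
\end{proof}

\begin{lemma}\label{lem:decompose}
Given a word $p$, it is easy to compute a word $h$, letters or primitive axial words $q_j$, and integers $e_j$ such that $p^k=_Ghq_1^{e_1k}\cdots q_m^{e_mk}h^{-1}$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
We reduce $p$, rotate it at its middle, and reduce again. So assume that $p$ is reduced. Call the first $\lfloor|p|_u/2\rfloor$ positions of each type $u$ \emph{early}. Write $p\equiv hh'$, where $h$ consists of the positions $t$ such that all $s\preceq t$ are early. Put $q=\widehat{h'h}$, so that $p=_Ghqh^{-1}$. We claim that $q$ is cyclically reduced.

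Write $p\equiv\gamma r\gamma^{-1}$ with $\gamma$ as long as possible. Let $U$ be the set of types $u$ for which $r\equiv a_u\cdots b_u$ with two $u$-letters $a_u,b_u$. The types in $U$ are pairwise independent, and $[b_ua_u]\ne1$ by the choice of $\gamma$. So $r\equiv\alpha r'\beta$ with $\alpha=\prod a_u$ and $\beta=\prod b_u$.

The word $r'\beta$ is cyclically reduced. Otherwise $r'\beta\equiv azb$ with $a,b$ of the same type $u$. Since $b$ is maximal, $u$ is independent of $U\setminus\{u\}$. If $u\in U$, then $a_u$ and $a$ can be merged in the reduced word $r$. If $u\notin U$, then $r\equiv a\alpha zb$ contradicts the definition of $U$.

With $\mu=\prod[b_ua_u]$, the word $r'\mu$ has the same sequence of types as $r'\beta$, so it is cyclically reduced too. Now $h$ contains all positions of $\gamma\alpha$ and none of $\beta\gamma^{-1}$. Thus $h\equiv\gamma\alpha r_1$ and $h'\equiv r_2\beta\gamma^{-1}$ with $r'\equiv r_1r_2$. So $h'h=_Gr_2\mu r_1$, which is a rotation of $r_1r_2\mu\equiv r'\mu$. This proves the claim.

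Finally, split $q$ into components and take roots of the axial ones. Up to $\equiv$, the only candidate for an $e$-th root of a component $z$ consists of its first $|z|_u/e$ letters of each type $u$. Test all $e\le|z|$ using Fact~\ref{f:proj}. The largest successful $e$ gives a primitive axial root.
\end{proof}

Only the next lemma uses the hypothesis on elements of order two.

\begin{lemma}\label{lem:signs}
Suppose that no base group has an element of order two. Given axial words $p_1,\dots,p_n$, it is easy to compute signs $\varepsilon_i$ such that no $p_i^{\varepsilon_i}$ is conjugate to any $p_j^{-\varepsilon_j}$.
\end{lemma}

\begin{proof}
The group $G$ has no element of order two either. Otherwise, take a cyclically reduced conjugate of it and retract onto one component. This gives a letter or an axial word whose square is trivial, which is impossible.

Let $p$ be axial with least type $v$, and let $\ell=|p|_v$. Take $\ell+1$ consecutive $v$-letters $b_1,\dots,b_{\ell+1}$ in a positive power of $p$. Let $h_i$ be the subword strictly between $b_i$ and $b_{i+1}$ in the dependence order. It is reduced, non-empty and free of $v$-letters. Regard
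\[
 \tau(p)=(b_1,h_1,\dots,b_\ell,h_\ell)
\]
as a cyclic sequence of non-trivial elements of $G$. It does not depend on the choices, and it can be read from any word equivalent to that power of $p$. These sequences are easy to compute and to compare.

We get $\tau(p^{-1})$ from $\tau(p)$ by reversing it and inverting its entries. The two are different. Indeed, a reflection identifying them would map $b$'s to $b$'s and $h$'s to $h$'s. It would therefore fix a position, whose entry would have order two.

Conjugate axial words have the same $\tau$. To see this, let $q=_Ggpg^{-1}$ for a word $g$. Then $|p^k|\le|q^k|+2|g|$, so at most $4|g|$ steps reduce $gp^kg^{-1}$ to a word equivalent to $q^k$. Each step affects two positions. Taking $k$ large, we see that $|p|_u=|q|_u$ for all $u$ and that some factor $p^2$ is untouched. Both $\tau(p)$ and $\tau(q)$ can be read from that factor.

Now choose $\varepsilon_i$ so that $\tau(p_i^{\varepsilon_i})$ first appears earlier than $\tau(p_i^{-\varepsilon_i})$ in the list $\tau(p_1),\tau(p_1^{-1}),\dots,\tau(p_n),\tau(p_n^{-1})$. Then $\tau(p_i^{\varepsilon_i})\ne\tau(p_j^{-\varepsilon_j})$ for all $i,j$.
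\end{proof}

\subsubsection{Changing the exponents}

Let $w(x)=p_1^{x_1}\cdots p_n^{x_n}$ be normalized, $L=\max|p_i|$ and $K=8n^2L^2$. Let $J_v$ be the set of indices $i$ such that $p_i$ is axial with least type $v$. An \emph{interval} of $J_v$ is a set $J_v\cap[i,j]$. Write $x(X)=\sum_{i\in X}x_i$. Call $x,y\in\Z^n$ \emph{$v$-similar} if they agree outside $J_v$ and every interval $X$ of $J_v$ satisfies
\[
 \min\{|x(X)|,|y(X)|\}\le K\quad\Longrightarrow\quad x(X)=y(X).
\]

\begin{proposition}\label{prop:main}
If $x$ and $y$ are $v$-similar, then $w(x)=_G1$ if and only if $w(y)=_G1$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $w(x)=_G1$. Working in $G$, put
\[
 g_i=p_1^{x_1}\cdots p_i^{x_i},\qquad c_i=g_{i-1}p_ig_{i-1}^{-1}=g_ip_ig_i^{-1},\qquad d=y-x.
\]
Induction on $i$ gives
\begin{equation}\label{eq:collect}
 p_1^{y_1}\cdots p_i^{y_i}=c_1^{d_1}\cdots c_i^{d_i}\,g_i .
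\end{equation}
So we must show that $\prod_{i\in J_v}c_i^{d_i}=1$, with the factors in increasing order.

\smallskip\noindent\emph{Links.}
Reduced words for the powers $p_i^{x_i}$ trace $n$ geodesics in $T_v$, which together form a closed walk. Contract this walk by deleting one backtrack at a time, and pair the two edge traversals deleted together. Paired traversals use the same edge in opposite directions, and no two pairs cross. Let $m_{ij}=m_{ji}$ count the pairs joining the $i$-th and the $j$-th geodesic. Note that $m_{ii}=0$.

Call $i,j$ \emph{linked} if $m_{ij}\ge8L^2$. A power of a letter traverses at most two edges, so in this case $p_i$ and $p_j$ are axial. Apply Lemma~\ref{lem:tree} to the $i$-th geodesic and the reverse of the $j$-th. It gives
\begin{equation}\label{eq:link}
 c_i^{\sgn x_i}=c_j^{-\sgn x_j}\qquad\text{and}\qquad |p_i|_u=|p_j|_u\text{ for all }u.
\end{equation}
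By (N2), $x_i$ and $x_j$ have opposite signs, and so $c_i=c_j$. Also, no link leaves $J_v$. Call the connected components of $J_v$ under links \emph{blocks}.

\smallskip\noindent\emph{Blocks have small sums.}
On a block $C$, both $c_i$ and $\ell=|p_i|_v\ge1$ are constant. For $i\in C$ the $i$-th geodesic has $2\ell|x_i|$ edges, so
\[
 2\ell\,x(C)=\sum_{i\in C}\sum_{j=1}^n\sgn(x_i)\,m_{ij}.
\]
The two terms belonging to a link cancel, and every other term has absolute value below $8L^2$. Hence $|x(C)|\le8nL^2|C|$. Every union $X$ of blocks therefore has $|x(X)|\le K$.

\smallskip\noindent\emph{Blocks do not cross.}
Links do not cross. So if $i<j$ are linked, every other block lies entirely inside or entirely outside $[i,j]$. The same then holds for any $i<j$ in one block: otherwise another block would have a link with exactly one end in $[i,j]$, and this link would separate $i$ from $j$.

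Consequently the \emph{hulls} $\overline C=J_v\cap[\min C,\max C]$ are unions of blocks, and any two are nested or disjoint. The set $J_v$ is a disjoint union of hulls. So is each \emph{gap} of $C$, meaning the part of $J_v$ strictly between two successive elements of $C$.

\smallskip\noindent\emph{The product collapses.}
We show by induction on $|\overline C|$ that $\prod_{i\in\overline C}c_i^{d_i}=1$. By similarity, $d$ sums to zero on $\overline C$ and on each hull inside it. Subtracting the gaps gives $d(C)=0$. By induction each gap contributes $1$ to the product. What remains is $c^{d(C)}=1$, where $c$ is the common value of the $c_i$ on $C$. As $J_v$ is a disjoint union of hulls, we are done.
\end{proof}

\subsubsection{The shortened word}

\begin{lemma}\label{lem:short}
Given $x$ and $v$, it is easy to compute a $v$-similar $y$ with $|y_i|\le(n+1)(K+1)$ for all $i\in J_v$. These $y_i$ do not depend on the entries of $x$ outside $J_v$.
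\end{lemma}

\begin{proof}
Let $s_i=x(J_v\cap[1,i])$ for $0\le i\le n$. Let $s_i'$ be the number of integers in $\bigcup_j[s_j,s_j+K]$ that are smaller than $s_i$. This union is given by a list of $(n+1)(K+1)$ numbers, so $s_i'$ is easy to compute. If $0\le s_j-s_i\le K$, then $s_j'-s_i'=s_j-s_i$. If $s_j-s_i>K$, then $s_j'-s_i'>K$. Thus $y_i=s_i'-s_{i-1}'$ for $i\in J_v$ is as required.
\end{proof}

\subsubsection{Solving the power word problem}

\begin{theorem}\label{thm:fixed}
Let $G$ be a fixed graph product of finitely generated groups $G_v$ without elements of order two. Then $\PowWP(G)\in\AC\bigl(\WP(F_2),(\PowWP(G_v))_{v\in V}\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:uniform}
If no group in $\cC$ has an element of order two, then $\UPowWP(\GP(\cC))$ is in $\AC$ with oracles for $\UPowWP(\cC)$ and for languages in $\CL$. In particular, it is in $\AC[\CL^{\UPowWP(\cC)}]$.
\end{theorem}

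\begin{proof}[Proof of both theorems]
By Fact~\ref{f:kausch} and the remarks on majority and on oracle (c), it suffices to show that the power word problem is easy.

Delete the generators that represent $1$. Apply Lemma~\ref{lem:decompose} to all powers, writing the conjugators as letters with exponent $1$. This gives (N1). Replace each axial power $p_i^{x_i}$ by $(p_i^{\varepsilon_i})^{\varepsilon_ix_i}$, with the signs from Lemma~\ref{lem:signs}. This gives (N2).

Next, apply Lemma~\ref{lem:short} to all $v$ in parallel. The sets $J_v$ are disjoint, so the result is the same as if they were treated one after another. By Proposition~\ref{prop:main} the answer is unchanged. All axial words now have polynomially bounded exponents. Write these powers out and apply Lemma~\ref{lem:simple}.
\end{proof}

\section{Elements of order two}\label{sec:two}

With elements of order two, (N2) may be impossible to achieve. We replace it by a condition that depends on the exponents. Assume (N1), and write $c_i(x)$ for the element $c_i$ in the proof of Proposition~\ref{prop:main}. Say that $x$ is \emph{$v$-oriented} if $c_i(x)\ne c_j(x)^{-1}$ for all $i,j\in J_v$.

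\begin{lemma}\label{lem:oriented}
Proposition~\ref{prop:main} holds without \textup{(N2)} if $x$ or $y$ is $v$-oriented.
\end{lemma}

\begin{proof}
Assume $w(x)=_G1$ and follow that proof. Condition (N2) served only to exclude links in $J_v$ whose exponents have equal signs. By \eqref{eq:link}, such a link has $c_i=c_j^{-1}$. If $x$ is $v$-oriented, there is none.

If $y$ is $v$-oriented, we exclude such links block by block during the final induction. When we reach $C$, its gaps are already known to contribute $1$. By \eqref{eq:link}, the $c_i$ with $i\in C$ agree up to inversion. Put $D_i=c_1^{d_1}\cdots c_i^{d_i}$. For $i<j$ in $C$, the element $D_i^{-1}D_j$ is then a power of $c_j$. So \eqref{eq:collect} gives
\[
 c_i(y)=D_ic_iD_i^{-1},\qquad c_j(y)=D_jc_jD_j^{-1}=D_ic_jD_i^{-1},
\]
and hence $c_i\ne c_j^{-1}$. The induction step uses only the blocks inside $\overline C$, so it now goes through.
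\end{proof}

\begin{lemma}\label{lem:orient}
It is easy to make the exponent vector $v$-oriented by replacing some powers $p_i^{x_i}$, $i\in J_v$, with $(p_i^{-1})^{-x_i}$.
\end{lemma}

\begin{proof}
Such a replacement inverts $c_i$ and changes no other $c_j$. Let $\rho\colon G\to\prod_uG_u$ be the natural homomorphism. Oracle (a) compares the images of power words under $\rho$. If $c_i=c_j^{\pm1}$, then $\rho(c_i^2)$ and $\rho(c_j^2)$ are both trivial or both non-trivial. So we may treat these two kinds of indices separately.

For the indices with $\rho(c_i^2)\ne1$, choose signs as at the end of the proof of Lemma~\ref{lem:signs}, with $\rho(c_i^{\pm1})$ in place of $\tau(p_i^{\pm1})$.

For the others, use the map $\varphi$ from Section~\ref{sec:simple}. The letters substituted for a factor depend only on that factor and on the $\rho$-image of the preceding prefix. Hence $\varphi$ is a homomorphism on $\ker\rho$. Moreover, $\rho(p_i^2)=1$ gives
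\[
 \varphi(c_i^2)=\varphi(g_ip_i^2g_i^{-1})=\varphi(g_i)\,r_i\,\varphi(g_i)^{-1},
\]
where $r_i$ is the word substituted for the middle factor $p_i^2$. It has the same sequence of types as $p_i^2$, so it is axial in $R$. The words $r_i$ involve the maps $\iota_u$ only at the coordinates of $\rho(g_i\alpha)$ for prefixes $\alpha$ of $p_i^2$. Number these polynomially many elements by first occurrence, as in Lemma~\ref{lem:simple}. Then the $r_i$ are easy to compute.

Apply Lemma~\ref{lem:signs} to the $r_i$ in the group $R$. The resulting signs work, since $c_i^{\varepsilon_i}=c_j^{-\varepsilon_j}$ would make $r_i^{\varepsilon_i}$ conjugate to $r_j^{-\varepsilon_j}$.
\end{proof}

\begin{theorem}\label{thm:all}
Theorem~\ref{thm:fixed} holds for arbitrary finitely generated base groups.
\end{theorem}

\begin{proof}
Establish (N1) by Lemma~\ref{lem:decompose}. For one vertex $v$ after another, apply Lemma~\ref{lem:orient} and then Lemma~\ref{lem:short}. By Lemma~\ref{lem:oriented} each round preserves the answer. The number of rounds is the constant $|V|$. Finish with Lemma~\ref{lem:simple} as before.
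\end{proof}

\section{Open problems}

The conjecture in \cite{LSW} on elements of order two also covers the uniform setting, and we do not settle that part. The signs in Lemma~\ref{lem:orient} depend on the current exponents, so the proof of Theorem~\ref{thm:all} treats the vertices in sequence. When the graph is part of the input, this gives only a polynomial-time Turing reduction to $\UPowWP(\cC)$. Showing that the rounds can run in parallel would remove the hypothesis from Theorem~\ref{thm:uniform} as well.

\begin{thebibliography}{99}
\bibitem{BB} A.~Bier and O.~Bogopolski. Structure of solutions of exponential equations in acylindrically hyperbolic groups. arXiv:2205.11662, 2022.
\bibitem{DK} V.~Diekert and J.~Kausch. Logspace computations in graph products. arXiv:1309.1290, 2013.
\bibitem{Du} C.~Duboc. On some equations in free partially commutative monoids. \emph{Theoret.\ Comput.\ Sci.} 46 (1986), 159--174.
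\bibitem{FW} N.~J.~Fine and H.~S.~Wilf. Uniqueness theorems for periodic functions. \emph{Proc.\ Amer.\ Math.\ Soc.} 16 (1965), 109--114.
\bibitem{Gr} E.~R.~Green. \emph{Graph products of groups}. PhD thesis, University of Leeds, 1990.
\bibitem{Ka} J.~Kausch. \emph{The parallel complexity of certain algorithmic problems in group theory}. PhD thesis, Universit\"at Stuttgart, 2017.
\bibitem{Kim} S.-h.~Kim. Surface subgroups of graph products of groups. arXiv:1205.3090, 2012.
\bibitem{LSW} M.~Lohrey, F.~Stober and A.~Wei\ss. The power word problem in graph products. arXiv:2201.06543.
\bibitem{LW} M.~Lohrey and A.~Wei\ss. The power word problem. In \emph{MFCS 2019}, 43:1--43:15. arXiv:1904.08343.
\bibitem{Se} J.-P.~Serre. \emph{Trees}. Springer, 1980.
\bibitem{Vo} H.~Vollmer. \emph{Introduction to Circuit Complexity}. Springer, 1999.
\end{thebibliography}

\end{document}
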